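# Gluing microsolutions without regularity, and a Siegel–Shidlovskii theorem for divergent arithmetic Gevrey series at almost all points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fischler and Rivoal proved that the microsolutions of an operator with a regular singularity at infinity can be glued. They used this to express Borel sums of Э-functions through $E$-functions and connection constants. We strengthen both results. First, we prove the gluing theorem for every operator, with the exact number of free parameters and the optimal right-hand sides. Second, we determine all algebraic relations among the values of Borel sums of Э-functions outside a sparse set of algebraic points. This proves the conjectural Siegel–Shidlovskii and Beukers theorems for Э-functions outside that set. The set is finite when the sums have finitely many branches. In general it meets every multiplicative group of rank $r$ in $O(r+1)$ points.

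## 1. Results

### 1.1 Gluing

Let $D=\sum_{j=0}^{\mu}p_j(z)(d/dz)^j$ with $p_j\in\mathbb C[z]$ and $p_\mu\ne0$, and let $\Sigma$ be the set of zeros of $p_\mu$. Choose pairwise disjoint closed half-lines $\ell_\rho$ starting at the points $\rho\in\Sigma$. Their complement $\Omega$ is simply connected.

A *microsolution* at $\rho$ is represented by a function $f_\rho$, holomorphic on a small disc around $\rho$ slit along $\ell_\rho$, such that $Df_\rho$ is holomorphic at $\rho$. A *gluing* of a family $(f_\rho)_{\rho\in\Sigma}$ is a function $f\in\mathcal O(\Omega)$ such that $Df$ is a polynomial and each $f-f_\rho$ is holomorphic at $\rho$.

The main theorem of Fischler and Rivoal [FR1, Theorem 1, equivalently Theorem 4] says: *if $\infty$ is a regular singularity, every family of microsolutions has a gluing, unique up to a polynomial.* They credit Pham with an analogous result. They also give a sufficient condition for gluing with $Df=0$ [FR1, Corollary 2]. I know of no later improvement.

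Put
$$\delta=\deg p_\mu,\qquad h=\max_j(\deg p_j-j),\qquad \iota=h+\mu-\delta\ \ge 0 .$$
By Fuchs' criterion, $\iota=0$ exactly when $\infty$ is at worst a regular singularity. Write $Dz^k=I(k)z^{k+h}+(\text{lower terms})$, where $I$ is a nonzero polynomial.

**Theorem A.** *Let $D$ be any nonzero operator.*

1. *Every family of microsolutions has a gluing.*
2. *Modulo polynomials, its gluings form an affine space of dimension exactly $\iota$.*
3. *Let $Q\subset\mathbb C[z]$ be a subspace. Every family has a gluing with $Df\in Q$ if and only if $Q+D\mathcal O(\mathbb C)=\mathcal O(\mathbb C)$. The least dimension of such a $Q$ is $\delta-\mu+\dim\ker(D|\mathcal O(\mathbb C))$.*
4. *If an integer $M\ge\max(0,-h)$ exceeds every nonnegative integer root of $I$, one can take $\deg Df<M+h$.*

The case $\iota=0$ of (1) and (2) is the theorem of [FR1].

### 1.2 Values of Э-functions: what was known

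Fix $\overline{\mathbb Q}\subset\mathbb C$. Let $\widetilde{\mathbb C}$ be the Riemann surface of the logarithm, and put
$$\Lambda=\overline{\mathbb Q}[x,1/x],\qquad \mathcal E=\overline{\mathbb Q}(e^\alpha:\alpha\in\overline{\mathbb Q}).$$

An *Э-function* in $1/x$ is a series $\mathfrak f=\sum n!\,a_nx^{-n}$ such that $g=\sum a_nz^n$ is a $G$-function. For all directions $\theta$ but finitely many modulo $2\pi$, it has a Borel sum
$$\mathfrak f_\theta(x)=x\int_0^{e^{-i\theta}\infty}g(z)e^{-xz}\,dz .$$
This sum continues holomorphically to $\widetilde{\mathbb C}$ and is locally constant in $\theta$.

Theorem 2 of [FR1] expresses $\mathfrak f_\theta$ through $E$-functions, powers and logarithms, with constants in a ring $\mathbf S$. Theorem 3 of [FR1] describes the span of the products of such constants, exponentials, and values of Э-functions. Neither theorem says which relations these numbers satisfy.

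André [A2] conjectured a Siegel–Shidlovskii theorem for Э-functions. The best general result I know is conditional. Fischler and Rivoal [FR2, Theorem 3] deduce that theorem, and Beukers' lifting property, from their Conjecture 2. After rescaling, that conjecture says: if $\xi\in\overline{\mathbb Q}^*$, $|\theta-\arg\xi|<\pi/2$ and $\mathfrak f_\theta(\xi)=0$, then $\mathfrak f/(x-\xi)$ is an Э-function.

The unconditional results I know concern particular functions. For example, at least one of the constants of Euler and Gompertz is transcendental [Ri].

### 1.3 Values of Э-functions: the new theorem

Fix Э-functions $\mathfrak f_1,\dots,\mathfrak f_n$. Let $\mathcal A$ be the $\Lambda$-algebra generated by them and all their derivatives, and let $t$ be its transcendence degree over $\Lambda$.

In any direction $\theta$ in which all $\mathfrak f_j$ are summable, summation is a homomorphism of differential $\Lambda$-algebras $\mathcal A\to\mathcal O(\widetilde{\mathbb C})$, and $u_\theta$ has asymptotic expansion $u$ near $\arg x=\theta$ [Ra].

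A *determination* at $\xi\in\overline{\mathbb Q}^*$ is a map $v:u\mapsto u_\theta(\tilde\xi)$, where $\theta$ is such a direction and $\tilde\xi\in\widetilde{\mathbb C}$ lies above $\xi$. By changing $\tilde\xi$ we may assume $\theta\in[0,2\pi)$. Every determination factors through
$$\mathcal A_\xi=\mathcal A/(x-\xi)\mathcal A .$$
It is injective on $\mathcal A_\xi$ exactly when all relations among the values come from functional relations.

Let $\mathcal N=\mathbb C((1/x))[x^{\mathbb Q},\log x]$. There is a system $y'=Ay$ with $A\in M_\nu(\Lambda)$ and the following properties.

* **(E1)** It has a fundamental matrix $Y=\Phi(x)x^{J}$, where $J\in M_\nu(\mathbb Q)$ is upper triangular and the entries of $\Phi$ are $E$-functions divided by powers of $x$.
* **(E2)** It has a formal fundamental matrix $\widehat Y$ whose $l$-th column has entries in $e^{\rho_lx}\mathcal N$, with $\rho_l\in\overline{\mathbb Q}$.
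* **(E3)** It has a formal solution $\mathbf y$ whose coordinates generate the $\Lambda$-algebra $\mathcal A$.

Indeed, by André's theorems each $\mathfrak f_j$ is annihilated by an $E$-operator. The leading coefficient of that operator is a power of $x$, and its companion system satisfies (E1) and (E2). See [A1, Théorèmes 4.3, 4.6] and [FR1, §4]. Take the direct sum of these companion systems.

Fix any system satisfying (E1)–(E3), and introduce the following data.

* Write $\mathbf y_\theta=Yc_\theta$. The vectors $c_\theta\in\mathbb C^\nu$ are the connection constants studied in [FR1]. Only finitely many occur for $\theta\in[0,2\pi)$.
* Put $\varepsilon=0$ if no logarithm occurs in any $x^Jc_\theta$, and $\varepsilon=1$ otherwise. Thus $\varepsilon=0$ exactly when all the Borel sums have finitely many branches.
* Let $K\subset\mathbb C$ be any field of finite transcendence degree $\tau$ that contains $\overline{\mathbb Q}$, the coordinates of these $c_\theta$, and $\varepsilon\pi$.
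* Put $\Delta=\{\rho_l-\rho_{l'}\}\setminus\{0\}$ and $\Xi=\{1\}\cup\{\alpha/\beta:\alpha,\beta\in\Delta\}$. Then $|\Xi|\le\nu^4$.

Call $X\subset\overline{\mathbb Q}^*$ *non-resonant* if $\xi/\xi'\notin\Xi$ for all distinct $\xi,\xi'\in X$.

**Theorem B.** *Let $X$ be a non-resonant set, finite or infinite. Put $b=\tau$ if $\varepsilon=0$. If $\varepsilon=1$, assume that $X$ generates a multiplicative group of finite rank $r$, and put $b=\tau+r$.*

1. *There is $X_0\subset X$ with $|X_0|\le b$ such that, for all distinct $\xi_1,\dots,\xi_m\in X\setminus X_0$ and all determinations $v_i$ at $\xi_i$, the evaluation map*
$$K\mathcal E\otimes_{\overline{\mathbb Q}}\mathcal A_{\xi_1}\otimes_{\overline{\mathbb Q}}\cdots\otimes_{\overline{\mathbb Q}}\mathcal A_{\xi_m}\longrightarrow\mathbb C$$
*is injective.*
2. *For all distinct $\xi_1,\dots,\xi_m\in X$ and all determinations $v_i$ at $\xi_i$,*
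$$\operatorname{trdeg}_{K\mathcal E}K\mathcal E\big(v_1(\mathcal A),\dots,v_m(\mathcal A)\big)\ge mt-b .$$

Call $\xi\in\overline{\mathbb Q}^*$ *exceptional* if $K\mathcal E\otimes\mathcal A_\xi\to\mathbb C$ fails to be injective for some determination.

**Corollary C.**

1. *If $\varepsilon=0$, there are at most $|\Xi|\tau$ exceptional points in $\overline{\mathbb Q}^*$.*
2. *In all cases, a subgroup of $\overline{\mathbb Q}^*$ of rank $r$ contains at most $|\Xi|(\tau+r)$ exceptional points. In particular, only $O(N/\log N)$ rationals of height at most $N$ are exceptional.*
3. *In all cases, outside at most $|\Xi|\tau$ points of $\overline{\mathbb Q}^*$, every determination satisfies $\operatorname{trdeg}_{K\mathcal E}K\mathcal E(v(\mathcal A))\ge t-1$.*
4. *Let $v$ be a determination at a non-exceptional $\xi$. Then $v(\mathcal A)$ has transcendence degree $t$ over $\overline{\mathbb Q}$ and over $K\mathcal E$. If $u\in\mathcal A$ is an Э-function and $v(u)=0$, then $u/(x-\xi)$ is an Э-function.*
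5. *In the situation of (4), suppose $(\mathfrak f_j)$ solves a linear differential system over $\overline{\mathbb Q}(x)$ with no pole at $\xi$. Then every homogeneous relation over $\overline{\mathbb Q}$ among the $v(\mathfrak f_j)$ is the specialization of a homogeneous relation over $\overline{\mathbb Q}[x]$ among the $\mathfrak f_j$.*
6. *If $\mathfrak f_1$ is not a polynomial in $1/x$, all its determinations are transcendental over $K\mathcal E$ at all but finitely many non-exceptional points.*

Parts (4) and (5) give the conclusions of [FR2, Conjecture 2 and Theorem 3] unconditionally at every non-exceptional point. The exceptional set does not depend on $u$ or on the relation.

The proof bounds the number of exceptional points but does not locate them. It therefore does not settle the conjecture at a prescribed point, and it does not decide whether Gompertz's constant is irrational.

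### 1.4 Origin of the ideas

Theorem A combines Malgrange's index method [M], also used in [FR1], with a Cousin problem.

In Theorem B, the non-resonance condition is modelled on Delaygue's linear independence theorem for $E$-functions [D]. The exponential torus is due to Ramis. The use of fibres of algebras of solutions follows André [A3]. Eliminating a common unknown constant between several values is a familiar device; see for instance [MS].

Adamczewski, Bell and Delaygue have recent work on algebraic independence of values of $E$-functions, described in the introduction of [AF]. I make no priority claim for the auxiliary statements on $E$-functions in §§4–5.

## 2. Proof of Theorem A

We use the index theorem of Komatsu and Malgrange [K, M]. If $V$ is $\mathbb C$ or an open disc, then $D:\mathcal O(V)\to\mathcal O(V)$ has finite-dimensional kernel and cokernel. Its index is $\mu$ minus the number of zeros of $p_\mu$ in $V$, counted with multiplicity.

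A continuous operator between Fréchet spaces with range of finite codimension has closed range. So $D\mathcal O(V)+\mathbb C[z]$ is closed. It is also dense, and therefore
$$\mathcal O(V)=D\mathcal O(V)+\mathbb C[z]. \tag{2.1}$$

**(1)** Apply (2.1) to a small disc around $\rho$. After subtracting from $f_\rho$ a function holomorphic at $\rho$, we may assume that $Df_\rho$ is a polynomial. Then $f_\rho$ continues to $\Omega$, which is simply connected and contains no zero of $p_\mu$.

Take pairwise disjoint open neighbourhoods $U_\rho$ of the cuts. The additive Cousin problem for the cover $\{\Omega\}\cup\{U_\rho\}$ of $\mathbb C$ is solvable. It gives $f\in\mathcal O(\Omega)$ and $g_\rho\in\mathcal O(U_\rho)$ with $f-f_\rho=g_\rho$ on $\Omega\cap U_\rho$.

On that set $Df=Df_\rho+Dg_\rho$, so $Df$ extends to an entire function. By (2.1), $Df=Du+q$ with $u$ entire and $q$ a polynomial. Then $f-u$ is a gluing.

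**(2)** We first note the following fact.

> $(*)$ If $w\in\mathcal O(\Omega)$ is holomorphic at every $\rho$ and $Dw$ is entire, then $w$ is entire.

Indeed, the germ of $w$ at $\rho$ continues along $\ell_\rho$, which contains no other zero of $p_\mu$. By the identity theorem, this continuation agrees with $w$ on both sides of the cut.

Hence the differences of gluings of one family are exactly the entire $w$ with $Dw\in\mathbb C[z]$. So we must compute the kernel of $D$ on $\mathcal O(\mathbb C)/\mathbb C[z]$.

For $M$ as in (4), $D$ maps $\mathbb C[z]_{<M}$ to $\mathbb C[z]_{<M+h}$. Since $I(k)\neq0$ for $k\ge M$, it induces a bijection
$$\mathbb C[z]/\mathbb C[z]_{<M}\longrightarrow\mathbb C[z]/\mathbb C[z]_{<M+h}. \tag{2.2}$$
Thus $D$ has index $-h$ on $\mathbb C[z]$, and index $\mu-\delta+h=\iota$ on $\mathcal O(\mathbb C)/\mathbb C[z]$. It is surjective on this quotient by (2.1), so its kernel there has dimension $\iota$.

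**(3)** If $Q+D\mathcal O(\mathbb C)=\mathcal O(\mathbb C)$, take $q\in Q$ at the end of the proof of (1).

Conversely, let $g$ be entire and solve $Df_1=g$ on $\Omega$. The function $f_1$ defines a family of microsolutions. If $f$ is a gluing of this family with $Df\in Q$, then $f_1-f$ is entire by $(*)$. Hence $g\in Q+D\mathcal O(\mathbb C)$.

By (2.1), the least possible dimension of $Q$ is that of $\mathcal O(\mathbb C)/D\mathcal O(\mathbb C)$. The index theorem gives the stated value.

**(4)** By (2.2), $\mathbb C[z]=\mathbb C[z]_{<M+h}+D\mathbb C[z]$. Now apply (2.1) and (3). ∎

## 3. Differential algebra

From now on we use the notation of §1.3. Standard Picard–Vessiot theory is taken from [PS, Chapters 1 and 3].

Let $T$ be the $\mathbb C$-span of the functions $x^a\log^jx$ with $a\in\mathbb Q\cap[0,1)$ and $j\ge0$. Consider the following differential rings of functions on $\widetilde{\mathbb C}$:
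$$B_0=\Lambda[e^{\alpha x}:\alpha\in\overline{\mathbb Q}],\qquad R_0=B_0[\Phi],\qquad B=B_0T,\qquad R=R_0T=B[Y].$$
Put $L=\operatorname{Frac}B$.

The functions $x^a\log^jx$ are linearly independent over the germs meromorphic at $0$. Also, $\mathbb C\otimes_{\overline{\mathbb Q}}\overline{\mathbb Q}((x))\to\mathbb C((x))$ is injective. Hence $B=B_0\otimes_{\overline{\mathbb Q}}T$ and $R=R_0\otimes_{\overline{\mathbb Q}}T$, so that
$$R=R_0\otimes_{B_0}B. \tag{3.1}$$
The same argument applies to $B_0[\Phi(\xi_1x),\dots,\Phi(\xi_mx)]$ for $\xi_i\in\overline{\mathbb Q}^*$. So the entries of the $\Phi(\xi_ix)$ have the same transcendence degree over $\operatorname{Frac}B_0$ as over $L$.

The logarithmic derivative of $\det Y$ is $\operatorname{tr}A\in\Lambda$. By (E1) it has at most a simple pole at $0$, with rational residue. By (E2) it equals $\sum\rho_l+O(1/x)$ at infinity. Therefore $\det Y=cx^ae^{(\sum\rho_l)x}$ with $a\in\mathbb Q$, and this is a unit of $B$.

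A differential ring is *simple* if it has no differential ideal other than $0$ and itself. A differential module is *locally finite* if it is a union of differential submodules that are finitely generated as modules. Filtering by degree in the entries of $Y$ or of $\mathbf y$ shows that $R$ is locally finite over $B$ and that $\mathcal A$ is locally finite over $\Lambda$.

**Lemma 1.** *The rings $\Lambda$, $B$ and $R$ are simple. Over a simple differential ring $C$, a finitely generated differential module is locally free of constant rank, and a locally finite one is flat.*

*Proof.* A nonzero differential ideal of $\Lambda$ contains a nonzero polynomial, hence contains $1$.

The rings $B$ and $R$ are directed unions of rings $\mathbb C[x^{\pm1}][Z,1/\det Z]$, where $Z$ is a fundamental matrix of a system over $\mathbb C[x^{\pm1}]$. After inverting the nonzero polynomials, such a ring is a Picard–Vessiot ring, hence simple. So a nonzero differential ideal again contains a nonzero polynomial.

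Now let $C^k\to N$ be a surjection onto a differential module. Lift the derivation of $N$ to an operator $\partial+A_1$ on $C^k$, with $A_1$ a matrix. This operator preserves the kernel. Applying it to exterior products of vectors in the kernel shows that the Fitting ideals of $N$ are differential ideals. Each is therefore $0$ or $C$, which means that $N$ is locally free of constant rank. Finally, a directed union of flat modules is flat. ∎

**Lemma 2.** *Summation in a direction $\theta$ induces an injection $\mathcal A\otimes_\Lambda B\to R$ of differential $B$-algebras.*

*Proof.* The image lies in $R$ because $\mathbf y_\theta=Yc_\theta$.

A nonzero element of the source is a finite sum $\sum e^{\alpha x}g_\alpha$, with distinct $\alpha$ and nonzero $g_\alpha\in\mathcal A\otimes_{\overline{\mathbb Q}}T\subset\mathcal N$. On rays close to $\arg x=\theta$, the sum of each $g_\alpha$ is asymptotically equivalent to some $cx^a\log^jx$ with $c\ne0$. Choose such a ray on which the numbers $\operatorname{Re}(\alpha x)$ are distinct. One term then dominates the others, so the image is nonzero. ∎

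## 4. Functional independence

**Proposition 3.** *Let $d=\operatorname{trdeg}_LL(Y)$. Then $L$ is algebraically closed in $L(Y)$. If $\xi_1,\dots,\xi_m$ are distinct and form a non-resonant set, then*
$$\operatorname{trdeg}_LL\big(\Phi(\xi_1x),\dots,\Phi(\xi_mx)\big)=md .$$

*Proof.* The ring $\mathcal F=\bigoplus_{\alpha\in\overline{\mathbb Q}}e^{\alpha x}\mathcal N$ is a differential domain whose fraction field has constants $\mathbb C$ [PS, §3.2]. Each character $\chi:(\overline{\mathbb Q},+)\to\mathbb C^*$ defines an automorphism $t_\chi$ of $\mathcal F$, which multiplies $e^{\alpha x}\mathcal N$ by $\chi(\alpha)$.

Suppose a system over $\mathbb C(x)$ has a fundamental matrix $Z$ whose $l$-th column has entries in $e^{\sigma_lx}\mathcal N$. The Galois group of $\mathbb C(x)(Z)$ over $\mathbb C(x)$ contains the matrices $t_\chi=\operatorname{diag}(\chi(\sigma_l))$. Its Lie algebra is therefore the direct sum of its weight spaces. The space of weight $\alpha$ consists of the elements supported on the positions $(l,l')$ with $\sigma_l-\sigma_{l'}=\alpha$.

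**Step 1: a subgroup $H$.** Let $G$ be the Galois group for $Z=\widehat Y$, with Lie algebra $\mathfrak g=\mathfrak g_0\oplus\bigoplus_{\alpha\in\Delta}\mathfrak g_\alpha$. For $\alpha\ne0$, the elements of $\mathfrak g_\alpha$ are nilpotent.

Let $H$ be generated by all $G$-conjugates of the one-parameter groups that these nilpotent elements define. It is a closed, connected, normal subgroup. Its Lie algebra $\mathfrak h$ is the span of the $\operatorname{Ad}(g)\mathfrak g_\alpha$ for $g\in G$ and $\alpha\in\Delta$.

**Step 2: the fixed field of $H$ lies in $L$.** Identify $\mathbb C(x)(\widehat Y)$ with $P=\mathbb C(x)(Y)$ by a differential $\mathbb C(x)$-isomorphism. The fixed field $P^{G^\circ}$ of the identity component is a finite extension of $\mathbb C(x)$ unramified over $\mathbb C^*$. So it equals $\mathbb C(x^{1/N})$ for some $N$.

Since $H$ is normal, $P^H$ is a Picard–Vessiot extension of $\mathbb C(x)$. It is generated by a finite-dimensional $G$-stable space $W$ contained in $\mathbb C(x)[Y,1/\det Y]$. After multiplying $W$ by a polynomial, we have $W\subset R$, and the formal copy of $W$ lies in $\mathcal F$.

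The $t_\chi$ decompose $W$ as $\bigoplus W_\alpha$, where the formal copy of $W_\alpha$ lies in $e^{\alpha x}\mathcal N$. The spaces $\mathfrak g_\beta$ with $\beta\neq0$ annihilate $W$, and $\mathfrak g_0$ commutes with the $t_\chi$. So each $W_\alpha$ is stable under $G^\circ$.

Consequently, the monic operator with solution space $W_\alpha$ has coefficients in $\mathbb C(x^{1/N})$. The same holds for its twist $\mathcal L_\alpha$, whose solution space is $e^{-\alpha x}W_\alpha$.

The formal copy of $\mathcal L_\alpha$ has a basis of solutions in $\mathcal N$, so it satisfies Fuchs' condition at $\infty$. Our identification only multiplies $x^{1/N}$ by a root of unity. Hence $\mathcal L_\alpha$ itself is regular singular at $\infty$.

Let $w\in W_\alpha$. Since $w\in R$, we have a finite sum
$$e^{-\alpha x}w=\sum_{0\le a<1,\ j\ge0}u_{a,j}(x)\,x^a\log^jx,$$
where the $u_{a,j}$ are holomorphic on $\mathbb C^*$ and meromorphic at $0$. For large $|x|$, regularity at $\infty$ gives an expansion of the same kind with coefficients meromorphic at $\infty$. Such expansions with single-valued coefficients are unique. So the $u_{a,j}$ are Laurent polynomials and $w\in B$. This proves $P^H\subset L$.

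**Step 3: a lower bound.** A choice of $\log\xi_i$ makes $x\mapsto\xi_ix$ an automorphism of $\mathcal F$ that commutes with $x\,d/dx$. Therefore the matrix Galois group of $\widehat Y(\xi_ix)$ is again $G$, with the weight $\alpha$ replaced by $\xi_i\alpha$.

For any $\alpha_1,\dots,\alpha_s\in\overline{\mathbb Q}$, put
$$Z_0=\operatorname{diag}\left(\begin{pmatrix}1&\log x\\0&1\end{pmatrix},e^{\alpha_1x},\dots,e^{\alpha_sx}\right),\qquad
Z=\operatorname{diag}\big(\widehat Y(\xi_1x),\dots,\widehat Y(\xi_mx),Z_0\big).$$
The Galois group $G^*$ of $Z$ is block diagonal and projects onto $G$ in each of the first $m$ blocks. The $i$-th projection maps the weight space $\mathfrak g^*_{\xi_i\alpha}$ onto $\mathfrak g_\alpha$.

Let $\alpha\in\Delta$. An element of $\mathfrak g^*_{\xi_i\alpha}$ vanishes in the $j$-th block for $j\ne i$, because $\xi_i\alpha\notin\xi_j\Delta$. It also vanishes in the diagonal blocks of $Z_0$, each of which carries only the weight $0$.

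So $\mathfrak g^*$ contains $\mathfrak g_\alpha$ placed in the $i$-th block alone. Conjugating by $G^*$ gives $\mathfrak g^*\supset\mathfrak h^{\oplus m}\oplus0$. Hence $\mathbb C(x)(Z)$ has transcendence degree at least $m\dim H$ over $\mathbb C(x)(Z_0)$.

By uniqueness of Picard–Vessiot extensions, the same holds for analytic fundamental matrices. The field $L$ is algebraic over the directed union of the fields $\mathbb C(x)(Z_0)$. Therefore
$$\operatorname{trdeg}_LL\big(\Phi(\xi_1x),\dots,\Phi(\xi_mx)\big)\ge m\dim H. \tag{4.1}$$

**Step 4: conclusion.** By Step 2, $\operatorname{Gal}(L(Y)/L)$ is a closed subgroup of $H$. Its dimension is $d$, and $d\ge\dim H$ by (4.1) with $m=1$ and $\xi_1=1$. So it equals the connected group $H$. Hence $L$ is algebraically closed in $L(Y)$, and $d=\dim H$.

Finally, $L$ is stable under $x\mapsto\xi_ix$, so each $\Phi(\xi_ix)$ has transcendence degree $d$ over $L$. Thus (4.1) is an equality. ∎

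## 5. Values of the $E$-functions

We use the theorems of Siegel–Shidlovskii and Beukers [B] in the following form.

> Let $F_1,\dots,F_k$ be $E$-functions forming a solution of a linear differential system over $\Lambda$, and let $\xi\in\overline{\mathbb Q}^*$. The transcendence degree of the $F_i(\xi)$ over $\overline{\mathbb Q}$ equals that of the $F_i$ over $\overline{\mathbb Q}(x)$. Every polynomial relation over $\overline{\mathbb Q}$ among the $F_i(\xi)$ is the specialization at $\xi$ of a polynomial relation over $\overline{\mathbb Q}[x]$ among the $F_i$.

Beukers states this for homogeneous relations; adjoining the function $1$ gives the form above. It applies to the entries of $\Phi$, multiplied by a power of $x$, because $\Phi'=A\Phi-\Phi J/x$.

Put $E_\xi=\mathcal E[\Phi(\xi)]\subset\mathbb C$. Write $\mathbb C_{\tilde\xi}$ for $\mathbb C$ viewed as a $B$-algebra or an $R$-algebra through evaluation at $\tilde\xi$.

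**Proposition 4.**

1. *There is a natural isomorphism $R\otimes_B\mathbb C_{\tilde\xi}\simeq E_\xi\otimes_{\mathcal E}\mathbb C$, and this ring is a domain.*
2. *For distinct $\xi_1,\dots,\xi_m$ in a non-resonant set, the entries of the $\Phi(\xi_i)$ have transcendence degree $md$ over $\mathcal E$.*
3. *For every field $\mathcal E\subset K'\subset\mathbb C$, the ring $E_{\xi_1}\otimes_{\mathcal E}\cdots\otimes_{\mathcal E}E_{\xi_m}\otimes_{\mathcal E}K'$ is a domain of dimension $md$.*

*Proof.* (1) By Beukers' theorem, evaluation at $\xi$ has kernel $(x-\xi)R_0$ on $R_0$ and kernel $(x-\xi)B_0$ on $B_0$. The image of $B_0$ has fraction field $\mathcal E$. Together with (3.1), this gives the isomorphism.

By Lemma 1, $R$ is flat over $B$. So $R\otimes_BR$ embeds in $L(Y)\otimes_LL(Y)$, which is a domain by Proposition 3.

Let $U\subset R\otimes_BR$ be the $\mathbb C$-algebra generated by the entries of $(Y^{-1}\otimes1)(1\otimes Y)$. These entries have derivative zero. The multiplication map $R\otimes_{\mathbb C}U\to R\otimes_BR$, with $R$ acting on the left factor, is surjective.

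It is also injective. Otherwise take a shortest nontrivial relation $\sum r_iu_i=0$ with $\mathbb C$-linearly independent $u_i\in U$. The possible values of $r_1$ in relations among these $u_i$ form a nonzero differential ideal of $R$. So we may take $r_1=1$. Differentiating gives a shorter relation, so every $r_i$ is constant, a contradiction.

Now tensor this isomorphism with $\mathbb C_{\tilde\xi}$ over the left factor $R$. We obtain $\mathbb C_{\tilde\xi}\otimes_BR\simeq U$, and $U$ is a domain.

(2) Apply the Siegel–Shidlovskii theorem at $x=1$ twice: to $e^{\alpha_1x},\dots,e^{\alpha_sx}$, and to these functions together with the $\Phi(\xi_ix)$. Subtract the two equalities and let the finite set of $\alpha_j$ grow.

It follows that the transcendence degree in question equals that of the $\Phi(\xi_ix)$ over $\operatorname{Frac}B_0$. By §3 and Proposition 3, this is $md$.

(3) Tensor products of domains over $\mathbb C$ are domains. So (1) shows that the ring is a domain for $K'=\mathbb C$, and hence for every $K'$. Each $E_{\xi_i}$ has dimension $d$ by (2). ∎

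## 6. Proofs of Theorem B and Corollary C

If $\varepsilon=0$, put $K'=K\mathcal E$. If $\varepsilon=1$, let $K'$ be generated over $K\mathcal E$ by all logarithms of all elements of $X$. In the second case $2\pi i\in K$. So in both cases
$$\operatorname{trdeg}_{\mathcal E}K'\le b. \tag{6.1}$$

**Lemma 5.** *Let $v$ be a determination at $\xi\in X$.*

1. *There is an injective homomorphism of $K'$-algebras*
$$j_v:\mathcal A_\xi\otimes_{\overline{\mathbb Q}}K'\longrightarrow E_\xi\otimes_{\mathcal E}K'$$
*whose composite with multiplication into $\mathbb C$ is the map induced by $v$.*
2. *The field $K'(\Phi(\xi))$ has transcendence degree at most $d-t$ over $K'(v(\mathcal A))$.*

*Proof.* (1) Let $v$ be given by $\theta\in[0,2\pi)$ and $\tilde\xi$. By Lemma 2, $\mathcal A_B=\mathcal A\otimes_\Lambda B$ is a differential subalgebra of $R$. The quotient module $R/\mathcal A_B$ is flat over $B$ by Lemma 1. So the inclusion remains injective after tensoring with $\mathbb C_{\tilde\xi}$. By Proposition 4(1), we get an injection
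$$\mathcal A_\xi\otimes_{\overline{\mathbb Q}}\mathbb C\longrightarrow E_\xi\otimes_{\mathcal E}\mathbb C,\qquad
\mathbf y\longmapsto(\Phi(\xi)\otimes1)\,(1\otimes\tilde\xi^{J}c_\theta).$$

The entries of $x^Jc_\theta$ lie in $K[x^{\mathbb Q}]$ if $\varepsilon=0$, and in $K[x^{\mathbb Q},\log x]$ if $\varepsilon=1$. In both cases $\tilde\xi^Jc_\theta$ has entries in $K'$. The injection therefore restricts to the required $j_v$.

(2) The module of Kähler differentials $\Omega^1_{R/\mathcal A_B}$ is finitely generated over $R$. Its generic rank is $d-t$, since $\mathcal A_B$ has transcendence degree $t$ over $B$.

Because $\mathcal A_B$ is stable under differentiation, the rule $f\,\mathrm dg\mapsto f'\,\mathrm dg+f\,\mathrm d(g')$ makes it a differential $R$-module. By Lemma 1 it is locally free of rank $d-t$. So its fibre at $R\to\mathbb C_{\tilde\xi}$ has dimension $d-t$.

Kähler differentials commute with base change. Hence this fibre equals
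$$\Omega^1_{(E_\xi\otimes K')/(\mathcal A_\xi\otimes K')}\otimes_{E_\xi\otimes K'}\mathbb C .$$
It surjects onto $\Omega^1_{K'(\Phi(\xi))/K'(v(\mathcal A))}\otimes\mathbb C$, whose dimension is the transcendence degree in question. ∎

**Proof of Theorem B(1).** We work in $\Omega^1_{\mathbb C/\mathcal E}$. There, the transcendence degree over $\mathcal E$ of a set of numbers is the dimension of the span of their differentials.

Let $V$ be the span of $\mathrm dK'$, and let $V_\xi$ be the span of the differentials of the entries of $\Phi(\xi)$. By (6.1), $\dim V\le b$. By Proposition 4(2), each $V_\xi$ has dimension $d$, and the sum of the $V_\xi$ over $\xi\in X$ is direct.

If $V\cap\bigoplus_{\xi\in X}V_\xi$ is nonzero, choose a point $\xi$ at which one of its vectors has a nonzero component. Removing $\xi$ from the sum lowers the dimension of the intersection. After at most $b$ removals we have a set $X_0$ such that
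$$V\cap\bigoplus_{\xi\in X\setminus X_0}V_\xi=0 .$$
This set does not depend on any determination.

For distinct $\xi_1,\dots,\xi_m\in X\setminus X_0$, the entries of the $\Phi(\xi_i)$ now have transcendence degree $md$ over $K'$. Consider the multiplication map
$$E_{\xi_1}\otimes_{\mathcal E}\cdots\otimes_{\mathcal E}E_{\xi_m}\otimes_{\mathcal E}K'\longrightarrow\mathbb C .$$
By Proposition 4(3), its source is a domain of dimension $md$, finitely generated over $K'$. Its image has the same dimension, so the map is injective.

Compose it with the tensor product over $K'$ of the injections $j_{v_i}$. This proves injectivity with coefficients in $K'$, and hence with coefficients in $K\mathcal E$. ∎

**Proof of Theorem B(2).** By Proposition 4(2) and (6.1), the entries of the $\Phi(\xi_i)$ have transcendence degree at least $md-b$ over $K'$. By Lemma 5(2), they have transcendence degree at most $m(d-t)$ over $K'(v_1(\mathcal A),\dots,v_m(\mathcal A))$.

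So the $v_i(\mathcal A)$ have transcendence degree at least $mt-b$ over $K'$, and hence also over $K\mathcal E$. ∎

**Proof of Corollary C.** Every finite set $F\subset\overline{\mathbb Q}^*$ has a non-resonant subset of size at least $|F|/|\Xi|$. Indeed, a maximal non-resonant subset $X$ satisfies $F\subset\Xi X$.

*Parts (1) and (2).* If $X$ consists of exceptional points, Theorem B(1) forces $X=X_0$, so $|X|\le b$. This gives both bounds. The nonzero rationals of height at most $N$ lie in the group generated by $-1$ and the primes up to $N$, whose rank is $O(N/\log N)$.

*Part (3).* Suppose $m$ non-resonant points each have a determination of transcendence degree at most $t-2$. They generate a group of rank at most $m$. Theorem B(2) gives $m(t-2)\ge mt-\tau-m$, so $m\le\tau$.

*Part (4).* The ring $\mathcal A$ is a finitely generated $\overline{\mathbb Q}$-domain of dimension $t+1$, in which $x-\xi$ is not a unit. So $\mathcal A_\xi\simeq v(\mathcal A)$ has dimension $t$. It is linearly disjoint from $K\mathcal E$ because $\xi$ is not exceptional.

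Now let $u\in\mathcal A$ satisfy $v(u)=0$. Then $u=(x-\xi)w$ with $w\in\mathcal A$. The module $\mathcal A/\Lambda[d/dx]u$ is torsion-free by Lemma 1. Hence
$$u/(x-\xi)\in\Lambda[d/dx]\,u. \tag{6.2}$$
If $u$ is an Э-function, (6.2) shows that $u/(x-\xi)$ is an Э-function times a power of $x$. It is a power series in $1/x$, so it is an Э-function.

*Part (5).* Let $P$ be homogeneous with $P(v(\mathfrak f_1),\dots,v(\mathfrak f_n))=0$, and put $u=P(\mathfrak f_1,\dots,\mathfrak f_n)$. By (6.2) and the differential system,
$$u/(x-\xi)=P_1(x,\mathfrak f_1,\dots,\mathfrak f_n)/q(x).$$
Here $q\in\overline{\mathbb Q}[x]$ satisfies $q(\xi)=1$, and $P_1$ is homogeneous of the same degree as $P$, with coefficients in $\overline{\mathbb Q}[x]$. The relation $qP-(x-\xi)P_1$ specializes to $P$ at $\xi$.

*Part (6).* The module $N_1=\Lambda+\Lambda[d/dx]\mathfrak f_1$ is free of finite rank over $\Lambda$, and $1,\mathfrak f_1$ are linearly independent in it. They remain independent in $N_1/(x-\xi)N_1$ for all but finitely many $\xi$.

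If $\xi$ is non-exceptional and $v(\mathfrak f_1)=a\in\overline{\mathbb Q}$, then (6.2) gives $\mathfrak f_1-a\in(x-\xi)N_1$. So this happens for only finitely many $\xi$. At the other non-exceptional points, linear disjointness gives transcendence over $K\mathcal E$. ∎

## 7. Examples

**Divergent hypergeometric series.** Let
$$\mathfrak f={}_{p+1}F_{p-1}(a_1,\dots,a_{p+1};b_1,\dots,b_{p-1};-1/x),$$
with all parameters in $\mathbb Q\setminus\mathbb Z_{\le0}$ and the $a_i$ distinct modulo $\mathbb Z$. Its differential equation is regular singular at $x=0$ with exponents $a_i$, so $\varepsilon=0$. By Corollary C(1) and (6), outside a finite set of algebraic points, every branch of every Borel sum of $\mathfrak f$ takes values transcendental over $\mathcal E$.

The next two examples show the size of the bounds. The conjecture of [FR2] predicts that each of the numbers in them is transcendental [FR2, Corollary 1].

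**Incomplete gamma values.** Let $s\in\mathbb Q\setminus\mathbb Z$ and $g=(1+z)^s$. Then $\mathfrak f'=(1-s/x)\mathfrak f-1$, and $\mathcal A=\Lambda[\mathfrak f]$ is a polynomial ring because $\mathfrak f$ diverges. We have
$$\mathfrak f_0(x)=\Gamma(s+1)x^{-s}e^x-e^x\sum_{n\ge0}\frac{(-1)^nx^{n+1}}{n!\,(n+s+1)} .$$
For the system satisfied by $(1,\mathfrak f)$ we get $\Xi=\{\pm1\}$ and $\varepsilon=0$, and we may take $K=\overline{\mathbb Q}(\Gamma(s))$. By Theorem B(1), after discarding at most one $\alpha$, the numbers
$$\alpha^s\mathfrak f_0(\alpha)=\int_0^\infty(u+\alpha)^se^{-u}\,du\qquad(\alpha\in\overline{\mathbb Q},\ \alpha>0)$$
are algebraically independent over $\mathcal E(\Gamma(s))$.

**Euler's series.** Put $E(x)=\sum_{n\ge1}(-x)^n/(n\cdot n!)$. The operator $D=x(d/dx-1)$ has $\iota=1$, so the gluing theorem of [FR1] does not cover it. By Theorem A, the gluings of its microsolution $e^x\log x$ are, modulo polynomials, the functions $e^x(\log x+E(x)+c)$ with $c\in\mathbb C$. Borel summation selects Euler's constant:
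$$\int_0^\infty\frac{e^{-u}}{u+x}\,du=-e^x\big(\log x+E(x)+\gamma\big).$$
This is the case $s=-1$ of the previous system. Now $\varepsilon=1$, and we may take $K=\overline{\mathbb Q}(\gamma,\pi)$.

Apply Theorem B(1) to $X=\{1,\dots,N\}$, and let $\pi(N)$ be the number of primes up to $N$. After discarding at most $\pi(N)+2$ indices, the numbers $\int_0^\infty e^{-u}(u+n)^{-1}du$ with $1\le n\le N$ are algebraically independent over $\mathcal E(\gamma,\pi)$.
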